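\documentclass[12pt]{amsart}

\usepackage[mathscr]{euscript}
\usepackage{mathtools,amssymb}
\usepackage[margin=1.25in]{geometry}
\usepackage{hyperref}

\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{corollary}[equation]{Corollary}
\newtheorem{proposition}[equation]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[equation]{Definition}
\newtheorem{remark}[equation]{Remark}
\newtheorem{example}[equation]{Example}

\newcommand{\cat}[1]{\mathscr{#1}}
\newcommand{\sm}[1]{\mathsf{#1}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\V}{\mathbb{V}}
\newcommand{\colim}{\operatorname*{colim}}
\newcommand{\Fun}{\operatorname{Fun}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\Lin}{\operatorname{Lin}}
\newcommand{\Aff}{\operatorname{Aff}}
\newcommand{\Ind}{\operatorname{Ind}}
\newcommand{\Exc}{\operatorname{Exc}}
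\newcommand{\spaces}{\mathscr{S}}
\newcommand{\spectra}{{\mathscr{S}p}}
\newcommand{\finbased}{\mathsf{S}_{\mathsf{fin},*}}
\newcommand{\Sh}{\mathscr{S}h}
\newcommand{\PS}[1]{\mathscr{P}(\mathsf{#1})}
\newcommand{\Pw}{\mathscr{P}_{\omega}}
\newcommand{\Catinf}{\mathbb{C}\mathrm{at}_\infty}
\newcommand{\Catdiff}{\mathbb{C}\mathrm{at}_\infty^{\mathrm{diff}}}
\newcommand{\Topos}{\mathbb{T}\mathrm{opos}_\infty}
\newcommand{\Logos}{\mathbb{L}\mathrm{ogos}_\infty}
\newcommand{\FInj}{\mathbb{F}\mathrm{Inj}\Topos}
\newcommand{\tinfty}{\texorpdfstring{$\infty$}{infinity}}

\begin{document}

\title{The tangent bundle of an arbitrary \tinfty-topos}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We calculate Ching's geometric tangent bundle for every $\infty$-topos: it is the vector bundle associated to an explicit sheaf of stable $\infty$-categories. It follows that the tangent spaces of $\infty$-toposes are classified by the presentable stable $\infty$-categories. We also extend Ching's comparison with the Goodwillie tangent structure beyond the injective $\infty$-toposes, and we show that this comparison can fail for an $\infty$-topos with enough points, even when those points form a compactly generated $\infty$-category.
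\end{abstract}

\maketitle

In~\cite{ching}, Ching equips the $\infty$-category $\Topos$ of $\infty$-toposes with a tangent structure in the sense of Bauer, Burke and Ching~\cite{bbc}. The tangent bundle in this \emph{geometric} tangent structure is the exponential $U\cat{X} = \cat{X}^{T\spaces}$, where $T\spaces$ is the $\infty$-topos of parameterized spectra. His main theorem~\cite[3.6]{ching} identifies the structure when $\cat{X}$ is injective: the functor $p$ that takes $\infty$-categories of points carries it to the Goodwillie tangent structure $T$, so that $p(U\cat{X}) \simeq T(p\cat{X})$. He leaves open the description of $U\cat{X}$ for other $\infty$-toposes. Even for injective $\cat{X}$, he determines only the points of a tangent space $U_x\cat{X}$, and leaves open whether $U_x\cat{X}$ is injective~\cite[3.8]{ching}. We know of no later work on these questions.

In this paper we calculate $U\cat{X}$ with no hypothesis on $\cat{X}$. We write down a sheaf of stable $\infty$-categories on $\cat{X}$, the \emph{cotangent module}, whose sections are spectrum-valued functors subject to two descent conditions and a Leibniz rule. If $\cat{J}_{\cat{X}} \to \cat{X}$ is the corresponding fibration, then our main result (Theorem~\ref{thm:main}) is an equivalence
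\[ U\cat{X} \simeq \V(\cat{J}_{\cat{X}}). \]
Here $\V(\cat{J}_{\cat{X}})$ is the $\infty$-category of presheaves on $\cat{J}_{\cat{X}}$ that take `locally filtered' colimits to limits.

At a point $x$ the answer is simpler. There is a presentable stable $\infty$-category $\cat{L}_x$, the \emph{cotangent space}, such that
\[ U_x\cat{X} \simeq \{ F: \cat{L}_x^{op} \to \spaces \mid F \text{ takes filtered colimits in $\cat{L}_x$ to limits} \}. \]
Every presentable stable $\infty$-category is a cotangent space, and $U_x\cat{X}$ is injective if and only if $\cat{L}_x$ is dualizable. In particular, the tangent spaces of an injective $\infty$-topos turn out to be injective (Theorem~\ref{thm:spaces}).

We then ask how far Ching's description in terms of points extends. We prove that $p$ is a tangent functor on the larger class of \emph{finitarily injective} $\infty$-toposes (Theorem~\ref{thm:p}). That class contains every retract of a presheaf $\infty$-topos whose $\infty$-category of points lies in the domain of the Goodwillie structure. On the other hand, the formula $p(U\cat{X}) \simeq T(p\cat{X})$ is false in general, even if $\cat{X}$ has enough points and $p\cat{X}$ is compactly generated (Theorem~\ref{thm:counter}). We do not characterize the exact class of $\infty$-toposes for which that formula holds.

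Our model is the formula $\operatorname{Spec}\operatorname{Sym}\Omega_X$ for the tangent bundle of a scheme; see~\cite{cl} for its place in the theory of tangent categories. The analogy between $\infty$-toposes and commutative rings is developed by Anel and Joyal~\cite{aj}, and is connected to Goodwillie calculus by Anel, Biedermann, Finster and Joyal~\cite{abfj3}. Our square-zero extensions are $\infty$-toposes of parameterized objects of the kind proposed by Joyal and studied by Hoyois~\cite{hoyois}. We mention other precedents as they arise.

The paper is arranged as follows. Section~\ref{sec:vec} constructs the vector bundle $\V(\cat{E})$ of a square-zero extension $\cat{E}$ and proves its universal property. Section~\ref{sec:cot} constructs the cotangent module, deduces the main theorem, and gives examples. Section~\ref{sec:good} contains the comparison with the Goodwillie structure and the counterexample.

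\section{Vector bundles over \tinfty-toposes} \label{sec:vec}

We follow the notation and size conventions of~\cite{ching}. A functor is \emph{lex} if it preserves finite limits, and \emph{finitary} if it preserves small filtered colimits. We work mostly in $\Logos \simeq \Topos^{op}$, whose morphisms are the lex colimit-preserving functors. These form $\infty$-categories $\Fun^*(\cat{X},\cat{Y})$, and $p\cat{X} = \Fun^*(\cat{X},\spaces)$. We write $\Fun^L$ for colimit-preserving functors. Reflective localizations of presentable $\infty$-categories are assumed to be accessible.

For each Weil-algebra $A$, the functor $U^A$ of the geometric tangent structure is characterized by an adjunction
\begin{equation} \label{eq:adj}
\Hom_{\Logos}(U^A\cat{X},\cat{Y}) \simeq \Hom_{\Logos}(\cat{X},T^A\cat{Y}).
\end{equation}
Replacing $\cat{Y}$ by $\Fun(\Delta^k,\cat{Y})$ gives the same equivalence with $\Fun^*$ in place of $\Hom_{\Logos}$. The tangent bundle $U$ corresponds to $T\cat{Y} = \Exc(\finbased,\cat{Y})$, the $\infty$-category of excisive functors from finite pointed spaces to $\cat{Y}$.

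We use two general facts about $\infty$-toposes.
\begin{enumerate}
\item[(T1)] If $\sm{C}$ is small and has finite limits, then a functor $\phi: \sm{C} \to \cat{Y}$ to an $\infty$-topos is lex if and only if its colimit-preserving extension $\phi_!: \PS{C} \to \cat{Y}$ is lex~\cite[6.1.5.2]{htt}. In particular, a small dense full subcategory $\sm{C} \subseteq \cat{Y}$ that is closed under finite limits yields a lex localization $L: \PS{C} \to \cat{Y}$.
\item[(T2)] Let $\cat{K}$ be a class of maps in an $\infty$-topos that is closed under diagonals, and is generated under colimits by a small subset. Then the objects that are local for all base changes of maps in $\cat{K}$ form a lex localization, which inverts $\cat{K}$ universally in $\Logos$. It suffices to consider base changes to objects in a given dense subcategory. This is the main theorem of~\cite{abfj1}, applied to the generating subset.
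\end{enumerate}
For use with (T2), recall that the maps inverted by a colimit-preserving functor between presentable $\infty$-categories are generated under filtered colimits by a small set.

\begin{definition}
A \emph{stable fibration} is a lex functor $\pi: \cat{E} \to \cat{B}$, between $\infty$-categories with finite limits, that has a fully faithful right adjoint $z$ and stable fibres $\cat{E}_V$. The objects $zV$ are the \emph{zero objects}, and the maps inverted by $\pi$ are \emph{vertical}. A functor $\cat{E} \to \cat{E}'$ between stable fibrations is \emph{linear} if it is lex and preserves zero objects and vertical maps.

If $\cat{E}$ and $\cat{B}$ are $\infty$-toposes, we call $\cat{E}$ a \emph{square-zero extension} of $\cat{B}$. We write $\Lin(\cat{E},\cat{E}')$ for the space of colimit-preserving linear functors between square-zero extensions, whose bases may differ.
\end{definition}

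A stable fibration is a cartesian fibration, with exact restriction functors $e|_{V'} = zV' \times_{zV} e$. Conversely, if $\cat{B}$ has finite limits, then any presheaf on $\cat{B}$ of stable $\infty$-categories and exact functors determines a stable fibration. A finite limit in $\cat{E}$ is formed by taking the limit in $\cat{B}$, restricting to it, and taking the limit in that fibre. So a linear functor amounts to a lex functor $g: \cat{B} \to \cat{B}'$, its \emph{base}, together with a natural family of exact functors $\cat{E}_V \to \cat{E}'_{gV}$.

Since $zV$ is also initial in $\cat{E}_V$, the functor $z$ is also left adjoint to $\pi$. Pushouts in a fibre are pushouts in $\cat{E}$. Suspension in the fibres defines an autoequivalence $\Sigma$ of $\cat{E}$ that commutes with linear functors. For square-zero extensions, $z$ and $\pi$ preserve colimits. Hence a morphism $\psi: \cat{E} \to \cat{E}'$ in $\Logos$ is linear as soon as $\psi(z\pi e)$ is a zero object, and $\psi(e \to z\pi e)$ is vertical, for all $e$ in a dense subcategory.

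\begin{example}
Evaluation at $*$ makes $T\cat{Y}$ a square-zero extension of $\cat{Y}$, with fibres $\spectra(\cat{Y}_{/V})$. We write $\Omega^\infty: T\cat{Y} \to \cat{Y}$ for evaluation at $S^0$. The functors $\Omega^\infty\Sigma^k$, for $k \geq 0$, are jointly conservative.

If $\cat{M}$ is presentable and stable, then the stable fibration $\spaces \ltimes \cat{M} \to \spaces$ with fibres $\Fun(V,\cat{M})$ is a square-zero extension, by Hoyois's proof of Joyal's conjecture~\cite{hoyois}.
\end{example}

\begin{lemma} \label{lem:linear}
Let $\cat{E} \to \cat{B}$ be a stable fibration and $\cat{Y}$ an $\infty$-topos. Composition with $\Omega^\infty$ is an equivalence from the space of linear functors $\cat{E} \to T\cat{Y}$ to the space of lex functors $\cat{E} \to \cat{Y}$.
\end{lemma}
\begin{proof}
We compare the fibres over a lex functor $g: \cat{B} \to \cat{Y}$. The right Kan extension of $g$ along $z$ is $g\pi$. So a functor $\phi: \cat{E} \to \cat{Y}$ with $\phi z \simeq g$ amounts to a map $\phi \to g\pi$ that is an equivalence on zero objects. By the description of finite limits in $\cat{E}$, the lex functors of this kind are the natural families of lex functors $\cat{E}_V \to \cat{Y}_{/gV}$. Since $\cat{E}_V$ is stable, these lift uniquely to natural families of exact functors $\cat{E}_V \to \spectra(\cat{Y}_{/gV})$ by~\cite[1.4.2.23]{ha}.
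\end{proof}

Let $\sm{E} \to \sm{B}$ be a small stable fibration. We say that a presheaf on $\sm{E}$ is \emph{affine} if it takes pushout squares in each fibre to pullbacks. The affine presheaves form a full subcategory $\Aff(\sm{E}) \subseteq \PS{E}$ that contains $\sm{E}$ and is closed under filtered colimits.

\begin{lemma} \label{lem:aff}
The subcategory $\Aff(\sm{E})$ is a lex localization of $\PS{E}$, and $z^*$ makes it a square-zero extension of $\PS{B}$. Its fibre over $W$ is the $\infty$-category of functors $(\sm{E} \times_{\sm{B}} \sm{B}_{/W})^{op} \to \spectra$ that are exact on each fibre.

If $\psi: \sm{E} \to \cat{E}'$ is a linear functor to a square-zero extension, then $\psi_!$ factors through this localization. In this way the space of such $\psi$ is equivalent to $\Lin(\Aff(\sm{E}),\cat{E}')$.
\end{lemma}
\begin{proof}
For a presheaf $P$, put $(T_1P)(e) = P(z\pi e) \times_{P(\Sigma^{-1}e)} P(z\pi e)$. There is a natural map $P \to T_1P$, and $P_1 = \colim_k T_1^k$ is a lex endofunctor of $\PS{E}$. On each $\sm{E}_V^{op}$ it is Goodwillie's excisive approximation; see~\cite[6.1.1.10]{ha} and its proof. The criterion~\cite[5.2.7.4]{htt} can be checked on these fibres, and shows that $P_1$ is a localization with image $\Aff(\sm{E})$.

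The functor $z^*$ has the fully faithful right adjoint $\pi^*$, whose values are affine. The fibre over $W$ therefore consists of the presheaves of spaces on $\sm{E}_{/\pi^*W} \simeq \sm{E} \times_{\sm{B}} \sm{B}_{/W}$ that are reduced and excisive on each fibre. This $\infty$-category is pointed, and its loop functor is precomposition with $\Sigma$, which is invertible. So it is stable. It is then equivalent to its $\infty$-category of spectrum objects, which gives the stated description.

Finally, $\psi$ takes pushouts in a fibre to pushouts in $\cat{E}'$. So the right adjoint of $\psi_!$ has affine values, and $\psi_!$ factors as claimed. The last statement follows from (T1) and the criterion for linearity above.
\end{proof}

We next describe a class of colimits that $\Omega^\infty$ preserves. They are an external form of the colimits over filtered categories internal to a topos; compare~\cite[Ch.~2]{johnstone} and~\cite{mw}.

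\begin{definition} \label{def:lf}
Let $\pi: \cat{E} \to \cat{B}$ be a stable fibration. A small diagram $e: \sm{I} \to \cat{E}$ is \emph{locally filtered} if $\pi e$ factors as
\[ \sm{I} \xrightarrow{\;q\;} \sm{J} \xrightarrow{\;b\;} \cat{B} \]
where
\begin{enumerate}
\item $\sm{J}$ is small and has pullbacks, and $b$ preserves them;
\item $q$ is a cartesian fibration with filtered fibres;
\item $e$ takes $q$-cartesian maps to $\pi$-cartesian maps.
\end{enumerate}
Note that linear functors preserve locally filtered diagrams.
\end{definition}

\begin{example} \label{ex:lf}
If $P \in \Aff(\sm{E})$, then the diagram $\sm{E}_{/P} \to \sm{E}$ is locally filtered. Take $\sm{J} = \sm{B}_{/z^*P}$. Then $q$ is the composite of a right fibration $\sm{E}_{/P} \to \sm{E} \times_{\sm{B}} \sm{J}$ with the projection to $\sm{J}$. Each fibre of $q$ is the $\infty$-category of elements of a reduced excisive presheaf on some $\sm{E}_V$. It therefore has finite colimits, and so is filtered.
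\end{example}

\begin{lemma} \label{lem:key}
For any $\infty$-topos $\cat{Y}$, the functor $\Omega^\infty: T\cat{Y} \to \cat{Y}$ preserves colimits of locally filtered diagrams.
\end{lemma}
\begin{proof}
Let $e$, $q$, $b$ be as in Definition~\ref{def:lf}. It suffices to show that the functor $K \mapsto \colim_i e(i)(K)$ is excisive, since it is then the colimit in $T\cat{Y}$.

Write $\cat{Y}$ as a lex localization of a presheaf $\infty$-category. The inclusion and the evaluation functors preserve pullbacks, and hence all the hypotheses, so we may assume that $\cat{Y} = \spaces$. All the spaces $e(i)(K)$ lie over $\colim b$. Passing to the fibre over each point of that space, we may also assume that $\colim b \simeq *$.

Let $\tilde{\sm{J}} \to \sm{J}$ be the left fibration classified by $b$. Then $\sm{A} = \tilde{\sm{J}}^{op}$ is weakly contractible and has pushouts. Fix $a \in \sm{A}$. The $\infty$-category $\sm{A}_{a/}$ has finite colimits, so is filtered, and we claim that $\sm{A}_{a/} \to \sm{A}$ is cofinal. Let $H(a')$ be the classifying space of the $\infty$-category of cospans $a \to c \leftarrow a'$. Restriction of cospans along a map $a' \to a''$ has a left adjoint given by pushout. So $H$ inverts all maps, and is therefore constant. Its colimit is the classifying space of $\sm{A}_{a/}$, which is contractible. Thus each $H(a')$ is contractible, which proves the claim.

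Put $\tilde{\sm{I}} = \sm{I} \times_{\sm{J}} \tilde{\sm{J}}$. The localization $\bar{\sm{I}}$ of $\tilde{\sm{I}}$ at the maps that are cartesian over $\tilde{\sm{J}}$ is a colimit, indexed by $\sm{A}$, of fibres of $q$~\cite[3.3.4.3]{htt}. By the claim, it is a filtered colimit of filtered $\infty$-categories, so it is filtered.

The fibres of the maps $e(i)(K) \to bq(i)$ form a diagram $\tilde{e}_K: \tilde{\sm{I}} \to \spaces$. It is excisive in $K$, and its colimit is $\colim_i e(i)(K)$. By condition (3), $\tilde{e}_K$ factors through $\bar{\sm{I}}$. Localization functors are cofinal, so $K \mapsto \colim_i e(i)(K)$ is a filtered colimit of excisive functors, and hence is excisive.
\end{proof}

\begin{lemma} \label{lem:loc}
Let $\sm{E}$ be a small $\infty$-category with finite limits, and let $\sm{E} \subseteq \cat{E} \subseteq \cat{A} \subseteq \PS{E}$ be full subcategories. Suppose that $\cat{A}$ is reflective and closed under filtered colimits, and that $L: \cat{A} \to \cat{E}$ is a lex localization. Let $\cat{W}$ be the class of maps in $\cat{A}$ inverted by $L$.
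\begin{enumerate}
\item The $\cat{W}$-local presheaves form a lex localization $\cat{V}$ of $\PS{E}$. It contains $\cat{E}$, and inverts $\cat{W}$ universally in $\Logos$.
\item The restricted Yoneda functor identifies $\cat{V}$ with the $\infty$-category of functors $F: \cat{E}^{op} \to \spaces$ such that $F(LP) \to \lim_{e \in \sm{E}_{/P}} F(e)$ is an equivalence for all $P \in \cat{A}$.
\end{enumerate}
\end{lemma}
\begin{proof}
The class $\cat{W}$ is generated by a small set under filtered colimits, which are computed in $\PS{E}$. Since $L$ is lex and $\sm{E} \subseteq \cat{A}$, it is closed under diagonals and under base change to representables. So (1) follows from (T2).

The restricted Yoneda functor $\PS{E} \to \Fun(\cat{E}^{op},\spaces)$ is right Kan extension, so it is fully faithful. The condition in (2), for $P \in \cat{E}$, says that $F$ is the image of a presheaf $F_0$. The condition for all $P$ then says that $F_0$ is local for the maps $P \to LP$, or equivalently for $\cat{W}$.
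\end{proof}

\begin{definition}
The \emph{vector bundle} of a square-zero extension $\cat{E} \to \cat{B}$ is the full subcategory
\[ \V(\cat{E}) \subseteq \Fun(\cat{E}^{op},\spaces) \]
of functors that take colimits of locally filtered diagrams in $\cat{E}$ to limits.
\end{definition}

\begin{theorem} \label{thm:V}
The $\infty$-category $\V(\cat{E})$ is an $\infty$-topos, and there is an equivalence
\[ \Hom_{\Logos}(\V(\cat{E}),\cat{Y}) \simeq \Lin(\cat{E},T\cat{Y}), \]
natural in $\cat{Y}$. The composite of the universal linear functor $\cat{E} \to T\V(\cat{E})$ with $\Omega^\infty$ is the Yoneda embedding.
\end{theorem}
\begin{proof}
Choose a small dense full subcategory $\sm{E} \subseteq \cat{E}$ that is closed under finite limits, $z\pi$ and $\Sigma$. It is a stable fibration. Regard $\cat{E}$ as a full subcategory of $\PS{E}$, with lex reflection $L$. Then $\cat{E} \subseteq \Aff(\sm{E})$. Let $\cat{W}$ and $\cat{V}$ be given by Lemma~\ref{lem:loc} with $\cat{A} = \Aff(\sm{E})$. We first prove the universal property for $\cat{V}$.

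By Lemma~\ref{lem:linear}, lex functors $\phi: \sm{E} \to \cat{Y}$ correspond to linear functors $\psi: \sm{E} \to T\cat{Y}$, naturally in $\cat{Y}$. By Example~\ref{ex:lf} and Lemma~\ref{lem:key}, the natural map
\begin{equation} \label{eq:assembly}
\phi_!P \to \Omega^\infty\psi_!P
\end{equation}
is an equivalence whenever $P$ is affine. We claim that $\phi_!$ inverts $\cat{W}$ if and only if $\psi_!$ factors through $L$.

The `if' direction is immediate from (\ref{eq:assembly}). Suppose conversely that $\phi_!$ inverts $\cat{W}$. The autoequivalence of $\PS{E}$ that extends $\Sigma$ preserves affine presheaves, and commutes with $L$ and with $\psi_!$. In particular it preserves $\cat{W}$. So (\ref{eq:assembly}) shows that $\Omega^\infty\Sigma^k\psi_!$ inverts $\cat{W}$ for every $k$, and hence that $\psi_!$ does. Now let $u$ be any map of presheaves inverted by $L$. By Lemma~\ref{lem:aff}, both $L$ and $\psi_!$ invert the maps $P \to P_1P$. Thus $P_1u \in \cat{W}$, and $\psi_!u \simeq \psi_!P_1u$ is an equivalence. This proves the claim.

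By (T1) and Lemma~\ref{lem:loc}(1), the claim gives a natural equivalence
\[ \Hom_{\Logos}(\cat{V},\cat{Y}) \simeq \Lin(\cat{E},T\cat{Y}). \]
Let $\lambda: \cat{E} \to T\cat{V}$ correspond to the identity of $\cat{V}$. By (\ref{eq:assembly}), $\Omega^\infty\lambda$ is the inclusion $\cat{E} \subseteq \cat{V}$. That inclusion therefore preserves colimits of locally filtered diagrams, by Lemma~\ref{lem:key}. So the restricted Yoneda functor takes $\cat{V}$ into $\V(\cat{E})$. Conversely, every object of $\V(\cat{E})$ satisfies the condition of Lemma~\ref{lem:loc}(2), because for affine $P$ the diagram $\sm{E}_{/P} \to \cat{E}$ is locally filtered with colimit $LP$.
\end{proof}

The base of the universal linear functor is a morphism $\cat{B} \to \V(\cat{E})$ in $\Logos$, which makes $\V(\cat{E})$ an $\infty$-topos over $\cat{B}$. When $\cat{B} = \spaces$, there is a simpler formula for $\V(\cat{E})$. It uses the following construction, an $\infty$-categorical relative of the completions of Garner and Lack~\cite{gl}.

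\begin{proposition} \label{prop:Pw}
Let $\cat{M}$ be a presentable $\infty$-category in which filtered colimits commute with finite limits. Let $\Pw(\cat{M})$ be the $\infty$-category of functors $\cat{M}^{op} \to \spaces$ that take filtered colimits in $\cat{M}$ to limits. Then $\Pw(\cat{M})$ is an $\infty$-topos, and restriction along the Yoneda embedding identifies $\Fun^*(\Pw(\cat{M}),\cat{Y})$ with the $\infty$-category of lex finitary functors $\cat{M} \to \cat{Y}$.
\end{proposition}
\begin{proof}
Choose a small dense full subcategory $\sm{M} \subseteq \cat{M}$ closed under finite limits and finite colimits. The localization $L: \Ind(\sm{M}) \to \cat{M}$ is lex, because each cospan in $\Ind(\sm{M})$ is a filtered colimit of cospans in $\sm{M}$~\cite[5.3.5.15]{htt}. So a functor $h$ on $\cat{M}$ is lex, or finitary, if and only if $hL$ is.

Apply Lemma~\ref{lem:loc} with $\cat{A} = \Ind(\sm{M})$. The condition in part (2) says that $FL$ takes filtered colimits to limits, so $\cat{V} \simeq \Pw(\cat{M})$. By part (1) and (T1), $\Fun^*(\cat{V},\cat{Y})$ consists of the lex finitary functors $\Ind(\sm{M}) \to \cat{Y}$ that factor through $L$.
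\end{proof}

\begin{corollary} \label{cor:point}
Let $\cat{E}$ be a square-zero extension of $\spaces$, and let $\cat{M}$ be its fibre over the one-point space. For any square-zero extension $\cat{E}'$, with fibre $\cat{E}'_1$ over the terminal object, $\Lin(\cat{E},\cat{E}')$ is the space of colimit-preserving functors $\cat{M} \to \cat{E}'_1$. Moreover, $\V(\cat{E}) \simeq \Pw(\cat{M})$.
\end{corollary}
\begin{proof}
The base of such a linear functor is the unique morphism $g$ out of $\spaces$ in $\Logos$. Descent in $\cat{E}$ and $\cat{E}'$ gives $\cat{E}_V \simeq \Fun(V,\cat{M})$ and $\cat{E}'_{gV} \simeq \Fun(V,\cat{E}'_1)$. So linear functors with base $g$ correspond to exact functors $\cat{M} \to \cat{E}'_1$. Colimits in a square-zero extension are built from colimits in the fibres and the left adjoints to restriction, and here those adjoints are left Kan extensions along maps of spaces. Hence the linear functor preserves colimits if and only if the exact functor does.

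Colimit-preserving functors $\cat{M} \to \spectra(\cat{Y})$ correspond under $\Omega^\infty$ to lex finitary functors $\cat{M} \to \cat{Y}$. So $\V(\cat{E})$ and $\Pw(\cat{M})$ have the same universal property.
\end{proof}

\section{The cotangent module} \label{sec:cot}

In this section we show that every geometric tangent bundle is a vector bundle. To treat tangent bundles and tangent spaces together, we fix a morphism $f: \cat{X} \to \cat{B}$ in $\Logos$, that is, a $\cat{B}$-valued point of $\cat{X}$. We write
\[ U_f\cat{X} = \cat{B} \times_{\cat{X}} U\cat{X} \]
for the pullback in $\Topos$.

\begin{definition} \label{def:cot}
For $W \in \cat{B}$, let $\cat{N}_W$ be the $\infty$-category of pairs $(V,X) \in \cat{B} \times \cat{X}$ equipped with a map $V \to W \times fX$. Let $\cat{L}_f(W)$ be the $\infty$-category of functors $G: \cat{N}_W^{op} \to \spectra$ such that:
\begin{enumerate}
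\item for each $X$, the functor $G(-,X)$ takes colimits in $\cat{B}_{/W \times fX}$ to limits;
\item for each $(V,X) \in \cat{N}_W$, the functor $Y \mapsto G(V \times_{fX} fY, Y)$ takes colimits in $\cat{X}_{/X}$ to limits;
\item for each $V \to W$, the functor $G(V,-)$ takes finite limits of pairs $(X, V \to fX)$ to finite colimits.
\end{enumerate}
Restriction makes $\cat{L}_f$ a presheaf of $\infty$-categories on $\cat{B}$, which we call the \emph{cotangent module} of $\cat{X}$ at $f$. Let $\cat{J}_f \to \cat{B}$ be the cartesian fibration that it classifies. When $f$ is the identity, we write $\cat{J}_{\cat{X}}$.
\end{definition}

Conditions (2) and (3) play the roles of additivity and the Leibniz rule. The next result says that $\cat{J}_f$ receives the universal derivation.

\begin{proposition} \label{prop:cot}
The fibration $\cat{J}_f \to \cat{B}$ is a square-zero extension. There is a lift $d: \cat{X} \to \cat{J}_f$ of $f$ in $\Logos$ that induces, for each square-zero extension $\cat{E}' \to \cat{B}'$, an equivalence
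\[ \Lin(\cat{J}_f,\cat{E}') \simeq \Hom_{\Logos}(\cat{B},\cat{B}') \times_{\Hom_{\Logos}(\cat{X},\cat{B}')} \Hom_{\Logos}(\cat{X},\cat{E}'). \]
\end{proposition}
\begin{proof}
We construct a square-zero extension $\cat{J}$ with this property, and then identify its fibres. Choose small dense full subcategories $\sm{C} \subseteq \cat{X}$ and $\sm{B} \subseteq \cat{B}$, closed under finite limits, with $f(\sm{C}) \subseteq \sm{B}$. Write $L$ for each of the localizations $\PS{C} \to \cat{X}$ and $\PS{B} \to \cat{B}$, and $\cat{K}_{\cat{X}}$ and $\cat{K}_{\cat{B}}$ for the classes of maps that they invert.

\emph{Step 1: generators.} For $V \in \sm{B}$, let $\sm{C}_V$ be the $\infty$-category of objects $X \in \sm{C}$ equipped with a map $V \to fX$. These $\infty$-categories have finite limits, which are preserved by restriction in $V$. The inclusion of small stable $\infty$-categories into small $\infty$-categories with finite limits has a left adjoint, by the adjoint functor theorem. Applying it gives lex functors $\sm{C}_V \to \sm{E}_V$, natural in $V$, that are universal among lex functors to stable $\infty$-categories. Let $\sm{E} \to \sm{B}$ be the resulting stable fibration, and put $\cat{A} = \Aff(\sm{E})$.

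A linear functor $\sm{E} \to \cat{E}'$ with base $g$ is a natural family of lex functors $\sm{C}_V \to \cat{E}'_{gV}$. The $\sm{C}_V$ are the fibres of the free cartesian fibration on $f: \sm{C} \to \sm{B}$~\cite[4.5]{ghn}. So natural families of arbitrary functors $\sm{C}_V \to \cat{E}'_{gV}$ correspond to lifts $h: \sm{C} \to \cat{E}'$ of $gf$, by the rule $X \mapsto hX|_V$. If $h$ is lex, then so are all these functors. The converse follows from the description of finite limits in $\cat{E}'$, on taking $V = f(\lim X_i)$ for a finite diagram $(X_i)$ in $\sm{C}$.

By Lemma~\ref{lem:aff} and (T1), $\Lin(\cat{A},\cat{E}')$ is therefore the space of pairs of morphisms $g_!: \PS{B} \to \cat{B}'$ and $h_!: \PS{C} \to \cat{E}'$ in $\Logos$, together with an equivalence $\pi h \simeq gf$. Let $d: \PS{C} \to \cat{A}$ be the universal $h_!$.

\emph{Step 2: relations.} Using (T2), let $\cat{A}'$ be the lex localization of $\cat{A}$ that inverts $z\cat{K}_{\cat{B}}$, and let $\cat{J}$ be the lex localization of $\cat{A}'$ that inverts the image of $d\cat{K}_{\cat{X}}$. We show that $\cat{J}$ is a square-zero extension of $\cat{B}$. The same argument applies to $\cat{A}'$.

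Let $\ell: \cat{A} \to \cat{J}$ be the localization. Since $z$ is left adjoint to $\pi$, we have $\pi(\cat{J}) \subseteq \cat{B}$. The morphism $L\pi: \cat{A} \to \cat{B}$ inverts both classes of maps, so it factors through $\ell$. Its right adjoint $z$ therefore takes $\cat{B}$ into $\cat{J}$. It follows that $\pi\ell \simeq L\pi$ and $\ell z \simeq zL$. For $W \in \cat{B}$, the fibre $\cat{J}_W$ is then a lex localization of $\cat{A}_W$, and hence a stable subcategory. So $\cat{J}$ is a square-zero extension, and $\ell$ and the inclusion $\cat{J} \subseteq \cat{A}$ are linear.

The linear functor that corresponds to $(g_!,h_!)$ factors through $\cat{J}$ if and only if $g_!$ inverts $\cat{K}_{\cat{B}}$ and $h_!$ inverts $\cat{K}_{\cat{X}}$. Thus $\cat{J}$, with the induced morphism $d: \cat{X} \to \cat{J}$, has the required universal property.

\emph{Step 3: comparison with $\cat{L}_f$.} Fix $W \in \cat{B}$. For $\omega \in \cat{A}_W$ and $e \in \cat{A}_{/zW}$, let $[e,\omega]$ be the spectrum whose $k$-th space is $\Hom_{/zW}(e,\Sigma^k\omega)$. This is the mapping spectrum from $e$ to $\omega|_{\pi e}$ in the fibre over $\pi e$, and it takes colimits in $e$ to limits. If $\omega$ lies in $\cat{A}'$ or in $\cat{J}$, then $[e,\omega]$ is unchanged when $e$ is replaced by its reflection there.

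For $\omega \in \cat{J}_W$, define $G_\omega(V,X) = [dX|_V,\omega]$. This functor satisfies conditions (1) and (2) of Definition~\ref{def:cot} because $z$ and $d$ preserve colimits, and colimits in $\cat{J}$ are universal. It satisfies (3) because $d$ is lex. We obtain a functor $\cat{J}_W \to \cat{L}_f(W)$, natural in $W$.

Let $\sm{N}_W \subseteq \cat{N}_W$ consist of the pairs with $V \in \sm{B}$ and $X \in \sm{C}$. By Lemma~\ref{lem:aff} and the universal property of each $\sm{E}_V$, the same formula identifies $\cat{A}_W$ with the $\infty$-category of functors $\sm{N}_W^{op} \to \spectra$ that satisfy (3). So restriction gives a functor $\rho: \cat{L}_f(W) \to \cat{A}_W$, and the composite
\[ \cat{J}_W \to \cat{L}_f(W) \xrightarrow{\;\rho\;} \cat{A}_W \]
is the inclusion. It remains to show that $\rho$ is fully faithful and takes values in $\cat{J}_W$.

Let $G \in \cat{L}_f(W)$ and $P \in \PS{C}$, and let $V \to W \times fLP$ be a map in $\cat{B}$. Conditions (2) and (1) give a natural equivalence
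\begin{equation} \label{eq:kan}
G(V,LP) \simeq \lim_{X \in \sm{C}_{/P}} \ \lim_{V' \in \sm{B}_{/V \times_{fLP} fX}} G(V',X).
\end{equation}
For $P \in \cat{X}$, this says that $G$ is right Kan extended from $\sm{N}_W^{op}$. Hence $\rho$ is fully faithful.

\emph{Step 4: $\omega = \rho G$ lies in $\cat{J}$.} We first show that $\omega \in \cat{A}'$. A base change of a map in $z\cat{K}_{\cat{B}}$ to an object $m \in \sm{E}_V$ has the form $m|_Q \to m$, where $Q \to V$ is in $\cat{K}_{\cat{B}}$. Since $W$ is local for $Q \to V$, it suffices to show, for each $V \to W$, that
\[ [m,\omega] \to [m|_Q,\omega] \simeq \lim_{V' \in \sm{B}_{/Q}} [m|_{V'},\omega] \]
is an equivalence. Both sides are exact in $m$, so we may assume that $m$ comes from $\sm{C}_V$. The claim is then a case of condition (1).

Now work in $\cat{A}'$, and write $d$ also for the morphism $\PS{C} \to \cat{A}'$. For $P$ and $V$ as in (\ref{eq:kan}), universality of colimits expresses $dP|_V$ as the iterated colimit of the objects $dX|_{V'}$ over the same indexing $\infty$-categories. So
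\[ [dP|_V,\omega] \simeq G(V,LP), \]
naturally in $P$. If $w: P \to P'$ is in $\cat{K}_{\cat{X}}$, then $dw$ is vertical, and its fibre $k \in \cat{A}'_{fLP}$ therefore satisfies $[k|_V,\omega] \simeq 0$ for every $V \to W \times fLP$. Any base change of $dw$ is a vertical map over some $V \to fLP$, with fibre $k|_V$. Considering each map $V \to W$ separately, we see that $\omega$ is local for that base change. By (T2), $\omega \in \cat{J}$.

We conclude that $\cat{J}_W \simeq \cat{L}_f(W)$ naturally in $W$, so that $\cat{J} \simeq \cat{J}_f$.
\end{proof}

We can now prove our main result.

\begin{theorem} \label{thm:main}
For every $\infty$-topos $\cat{X}$, there is an equivalence
\[ U\cat{X} \simeq \V(\cat{J}_{\cat{X}}) \]
of $\infty$-toposes over $\cat{X}$. More generally, for every morphism $f: \cat{X} \to \cat{B}$ in $\Logos$, there is an equivalence $U_f\cat{X} \simeq \V(\cat{J}_f)$ of $\infty$-toposes over $\cat{B}$.
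\end{theorem}
\begin{proof}
By (\ref{eq:adj}), a morphism $U_f\cat{X} \to \cat{Y}$ in $\Logos$ consists of a morphism $g: \cat{B} \to \cat{Y}$ and a lift of $gf$ to $T\cat{Y}$. By Proposition~\ref{prop:cot}, the space of these is $\Lin(\cat{J}_f,T\cat{Y})$. By Theorem~\ref{thm:V}, that space is $\Hom_{\Logos}(\V(\cat{J}_f),\cat{Y})$. These equivalences are natural in $\cat{Y}$ and preserve $g$.
\end{proof}

\begin{remark}
The rest of the tangent structure can be read off from this description. Each $U^A$ is a composite of fibre powers of $U$. For $X \in \cat{X}$ and $K \in \finbased$, let $\partial_KX \in U\cat{X}$ be the presheaf represented by the fibrewise tensor $K \otimes dX$. The unit of (\ref{eq:adj}) sends $X$ to $K \mapsto \partial_KX$, so a morphism out of $U\cat{X}$ in $\Logos$ is determined by its composite with the functor $\partial$. Transposing the structure maps of $T$ given in~\cite{bbc}, we find the following inverse image functors:
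\begin{itemize}
\item the projection is $X \mapsto \partial_*X$, and the zero section is $\partial_KX \mapsto X$;
\item the addition sends $\partial_KX$ to the product over $X$ of its two copies in $U\cat{X} \times_{\cat{X}} U\cat{X}$;
\item the flip is $\partial_K\partial_{K'}X \mapsto \partial_{K'}\partial_KX$;
\item the vertical lift is $\partial_K\partial_{K'}X \mapsto \partial_{K \wedge K'}X$.
\end{itemize}
\end{remark}

We turn to tangent spaces. For a point $x: \cat{X} \to \spaces$, the \emph{cotangent space} is the presentable stable $\infty$-category $\cat{L}_x(*)$, which we abbreviate to $\cat{L}_x$. Condition (1) of Definition~\ref{def:cot} now says that $G$ is right Kan extended from the pairs with $V = *$. So an object of $\cat{L}_x$ is a contravariant functor $G$, from pairs $(X, a \in xX)$ to spectra, that takes finite limits to finite colimits and satisfies
\[ G(X,a) \simeq \lim_i \ \lim_{a_i \in xX_i \times_{xX} \{a\}} G(X_i,a_i) \]
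whenever $X = \colim_i X_i$.

Recall that a presentable stable $\infty$-category is \emph{dualizable} if and only if it is a retract, by colimit-preserving functors, of a compactly generated one~\cite[D.7.3.1]{sag}.

\begin{theorem} \label{thm:spaces}
Let $x$ be a point of an $\infty$-topos $\cat{X}$.
\begin{enumerate}
\item There are equivalences $U_x\cat{X} \simeq \Pw(\cat{L}_x)$ and $p(U_x\cat{X}) \simeq \Fun^L(\cat{L}_x,\spectra)$.
\item The construction $\Pw$ gives a bijection, on equivalence classes, from presentable stable $\infty$-categories to those $\infty$-toposes that occur as tangent spaces.
\item The $\infty$-topos $U_x\cat{X}$ is injective if and only if $\cat{L}_x$ is dualizable.
\item If $\cat{X}$ is injective, then so is $U_x\cat{X}$, and it is the $\infty$-topos of finitary functors $T_x(p\cat{X}) \to \spaces$.
\end{enumerate}
\end{theorem}
\begin{proof}
Part (1) follows from Theorem~\ref{thm:main}, Corollary~\ref{cor:point} and Proposition~\ref{prop:Pw}. For the other parts we use the following consequence of Proposition~\ref{prop:cot} and Corollary~\ref{cor:point}. For any presentable stable $\cat{D}$, there is a natural equivalence of spaces
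\begin{equation} \label{eq:der}
\Fun^L(\cat{L}_x,\cat{D})^{\simeq} \simeq \{\text{lifts of $x$ to } \spaces \ltimes \cat{D} \text{ in } \Logos\}.
\end{equation}
In particular, $\cat{L}_x$ is a functor of the pair $(\cat{X},x)$.

(2) Let $\cat{M}$ be presentable and stable. The stable $\infty$-category $p(\Pw(\cat{M}))$ has a zero object $0$, given by the constant functor $*: \cat{M} \to \spaces$. By Proposition~\ref{prop:Pw}, a lift of $0$ to $\spaces \ltimes \cat{D}$ is a lex finitary functor $\cat{M} \to \cat{D}$, that is, a colimit-preserving one. So the cotangent space of $\Pw(\cat{M})$ at $0$ is $\cat{M}$. This shows both that $\Pw(\cat{M})$ is a tangent space and that it determines $\cat{M}$.

(3) and (4) Recall that an injective $\infty$-topos is a retract of some $\PS{C}$, where $\sm{C}$ has finite limits. For a point $x$ of $\PS{C}$, let $\sm{C}_x$ be the $\infty$-category of pairs $(X \in \sm{C}, a \in xX)$. By (T1), the lifts in (\ref{eq:der}) are the lex functors $\sm{C}_x \to \cat{D}$. So $\cat{L}_x$ is the Ind-completion of the universal stable $\infty$-category receiving a lex functor from $\sm{C}_x$, and is compactly generated. Passing to retracts, we see that every cotangent space of an injective $\infty$-topos is dualizable.

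In particular, if $\Pw(\cat{M})$ is injective, then $\cat{M}$ is dualizable. Conversely, if $\cat{M}$ is a retract of $\Ind(\sm{M})$ with $\sm{M}$ small and stable, then $\Pw(\cat{M})$ is a retract of $\Pw(\Ind(\sm{M})) \simeq \PS{M}$, so it is injective. This proves (3) and the first claim of (4). The last claim follows because $p(U_x\cat{X}) \simeq T_x(p\cat{X})$, and an injective $\infty$-topos is the $\infty$-category of finitary functors from its points to $\spaces$~\cite[3.4, 3.8]{ching}.
\end{proof}

Here are some calculations for $\infty$-toposes that need not be injective.

\begin{example}
Suppose that $\cat{X}$ is generated under colimits and finite limits by truncated objects. This holds for any subtopos of an $n$-localic $\infty$-topos. A truncated object of a square-zero extension is a zero object, since some iterated loop object of it vanishes in the stable fibre. So $d$ takes values in zero objects, and every $G_\omega$ vanishes. The cotangent module is therefore zero, and $U\cat{X} \simeq \cat{X}$.
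\end{example}

\begin{example}
Let $\cat{X}'$ be a topological localization of $\cat{X}$. A vertical monomorphism in a square-zero extension is an equivalence. So a morphism $\cat{X} \to T\cat{Y}$ factors through $\cat{X}'$ if and only if its projection to $\cat{Y}$ does, and $U\cat{X}' \simeq \cat{X}' \times_{\cat{X}} U\cat{X}$. By Theorem~\ref{thm:spaces}(4), the $\infty$-topos of sheaves on a site with finite limits has injective tangent spaces.
\end{example}

\begin{example}
Let $\cat{X} = \spaces \ltimes \cat{M}$, with the point $x = \pi$. Every lift of $x$ to $\spaces \ltimes \cat{D}$ is linear, so $\cat{L}_x \simeq \cat{M}$ by Corollary~\ref{cor:point}. In particular, the tangent space of $T\spaces$ itself is the $\infty$-topos of presheaves on finite spectra.
\end{example}

\begin{example}
Let $\sm{C}$ be the $\infty$-category of finite spectra, and let $\sm{F} \subseteq \sm{C}$ consist of the finite sums of copies of the sphere spectrum. Restriction $\PS{C} \to \PS{F}$ is a lex localization, so morphisms out of $\cat{X} = \PS{F}$ are the lex functors on $\sm{C}$ that are left Kan extended from $\sm{F}$. Each $\sm{F}_{/c}$ has an initial object, so the constant functor $*$ gives a point $x$.

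The colimit of $\sm{F}_{/c} \to \spectra$ is $\tau_{\geq 0}c$. A lift of $x$ to $\spaces \ltimes \cat{D}$ is therefore a colimit-preserving functor $\spectra \to \cat{D}$ that annihilates $\tau_{<0}c$ for every finite $c$. Those spectra generate the same localizing subcategory as $H\mathbb{Z}$. Hence $\cat{L}_x$ is the Verdier quotient $\spectra/\langle H\mathbb{Z} \rangle$, and the points of $U_x\cat{X}$ are the spectra with vanishing integral homology.
\end{example}

\section{Comparison with the Goodwillie tangent structure} \label{sec:good}

We now study when the geometric tangent structure can be calculated on points. We first recall what we need from~\cite{bbc}.

An $\infty$-category is \emph{differentiable} if it has finite limits and sequential colimits, and these commute. The differentiable $\infty$-categories, with the functors that preserve sequential colimits, form $\Catdiff$. For a Weil-algebra $A$ with $n$ generators, $T^A\cat{C}$ is the full subcategory of $\Fun(\finbased^n,\cat{C})$ consisting of the $A$-excisive functors, which are defined by finite limit conditions. Its inclusion has a lex left adjoint $P_A$. Composition with a morphism in $\Catdiff$ preserves $P_A$-equivalences, and the functor $T^A$ is obtained from $\Fun(\finbased^n,-)$ by inverting those equivalences. A \emph{tangent functor} is one that commutes coherently with the actions of the monoidal $\infty$-category of Weil-algebras.\footnote{The current version of~\cite{bbc} corrects the first by replacing the ordinary category of Weil-algebras with an $\infty$-category, and we read~\cite{ching} with the same replacement. This matters only in the proof of Theorem~\ref{thm:p}, where we quote the coherent form of Ching's theorem.}

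For any $\infty$-toposes $\cat{X}$ and $\cat{Y}$, there is a natural functor
\begin{equation} \label{eq:Gamma}
\Gamma: \Fun(\finbased^n,\Fun^*(\cat{X},\cat{Y})) \simeq \Fun^*(\cat{X},\Fun(\finbased^n,\cat{Y})) \xrightarrow{P_A} \Fun^*(\cat{X},T^A\cat{Y}),
\end{equation}
whose target is $\Fun^*(U^A\cat{X},\cat{Y})$. The inclusion of $T^A\cat{Y}$ in $\Fun(\finbased^n,\cat{Y})$ is finitary, which suggests the following definition. Injectivity relative to restricted classes of maps is studied for locales by Escard\'o~\cite{escardo}, and for $1$-toposes by Di Liberti and Ye~\cite{dy}.

\begin{definition}
A \emph{finitary embedding} is a geometric morphism $j: \cat{Y}' \to \cat{Y}$ whose direct image $j_*$ is fully faithful and finitary. An $\infty$-topos $\cat{X}$ is \emph{finitarily injective} if every geometric morphism $\cat{Y}' \to \cat{X}$ extends along every finitary embedding $\cat{Y}' \to \cat{Y}$. These $\infty$-toposes form a full subcategory $\FInj \subseteq \Topos$, which contains the injective ones.
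\end{definition}

\begin{lemma} \label{lem:finj}
An $\infty$-topos is finitarily injective if and only if it is a retract of $\Pw(\cat{M})$ for some $\cat{M}$ as in Proposition~\ref{prop:Pw}.
\end{lemma}
\begin{proof}
A lex finitary functor $h: \cat{M} \to \cat{Y}'$ lifts to the lex finitary functor $j_*h$. So $\Pw(\cat{M})$ and its retracts are finitarily injective.

Conversely, the identity of any $\infty$-topos $\cat{X}$ extends to a morphism $\Pw(\cat{X}) \to \cat{X}$ in $\Logos$. Its right adjoint is the Yoneda embedding, which is finitary. So we have a finitary embedding of $\cat{X}$ in $\Pw(\cat{X})$, and it has a retraction if $\cat{X}$ is finitarily injective.
\end{proof}

\begin{proposition} \label{prop:points}
Let $\cat{X}$ be finitarily injective. Then each $U^A\cat{X}$ is finitarily injective. For every $\infty$-topos $\cat{Y}$, the $\infty$-category $\Fun^*(\cat{X},\cat{Y})$ is differentiable, and $\Gamma$ induces an equivalence
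\[ T^A\Fun^*(\cat{X},\cat{Y}) \simeq \Fun^*(U^A\cat{X},\cat{Y}), \]
natural in $\cat{X}$ and $\cat{Y}$.
\end{proposition}
\begin{proof}
If $j$ is a finitary embedding, then so is $T^A\cat{Y}' \to T^A\cat{Y}$: its direct image is composition with $j_*$, and filtered colimits on both sides are objectwise. The first claim now follows from (\ref{eq:adj}).

Suppose that $\cat{X} = \Pw(\cat{M})$. Then $\cat{C} = \Fun^*(\cat{X},\cat{Y})$ consists of the lex finitary functors $\cat{M} \to \cat{Y}$. It has objectwise finite limits and filtered colimits, so it is differentiable. Finite limits and filtered colimits in $T^A\cat{Y}$ are also objectwise. Hence $T^A\cat{C}$ and $\Fun^*(\cat{X},T^A\cat{Y})$ are the same full subcategory of $\Fun(\cat{M} \times \finbased^n,\cat{Y})$. The functor $\Gamma$ is left adjoint to the inclusion of this subcategory in $\Fun(\finbased^n,\cat{C})$, so it is the localization at the $P_A$-equivalences.

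In general, Lemma~\ref{lem:finj} makes $\cat{C}' = \Fun^*(\cat{X},\cat{Y})$ a retract of such a $\cat{C}$, by finitary functors $i: \cat{C}' \to \cat{C}$ and $r: \cat{C} \to \cat{C}'$. For a finite diagram $D$ in $\cat{C}'$, the presheaf of cones on $D$ is a retract of the presheaf represented by $r(\lim iD)$, naturally in $D$. Since $\cat{C}'$ has filtered colimits, it is idempotent complete. So $\lim D$ exists and is a natural retract of $r(\lim iD)$. It is therefore finitary in $D$, and $\cat{C}'$ is differentiable.

Now $i$ and $r$ preserve $P_A$-equivalences. So $\Gamma$ inverts the $P_A$-equivalences for $\cat{C}'$, and the induced functor on $T^A\cat{C}'$ is a retract of an equivalence. Naturality follows from that of $\Gamma$.
\end{proof}

\begin{corollary} \label{cor:ca}
Let $\cat{C}$ be a compactly-assembled $\infty$-category, not necessarily presentable. The $\infty$-topos $\Fun^{\omega}(\cat{C},\spaces)$ of finitary functors is finitarily injective if and only if $\cat{C}$ has finite limits.
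\end{corollary}
\begin{proof}
The $\infty$-category of points of this $\infty$-topos is $\cat{C}$~\cite[21.1.5.1]{sag}, so the condition is necessary by Proposition~\ref{prop:points}.

For the converse, recall that $\cat{C}$ is a retract of some $\Ind(\sm{K})$ by finitary functors~\cite[21.1.2]{sag}. The retraction factors through $\Ind(\sm{C})$, where $\sm{C} \subseteq \cat{C}$ is the closure of the image of $\sm{K}$ under finite limits. So $\Fun^{\omega}(\cat{C},\spaces)$ is a retract of $\Fun(\sm{C},\spaces)$. Since $\sm{C}^{op}$ has finite colimits, $\Ind(\sm{C}^{op})$ is compactly generated, and $\Fun(\sm{C},\spaces) \simeq \Pw(\Ind(\sm{C}^{op}))$. Now apply Lemma~\ref{lem:finj}.
\end{proof}

The $\infty$-toposes $\Fun^{\omega}(\cat{C},\spaces)$ are the retracts of presheaf $\infty$-toposes. Among them, the next theorem thus covers every case in which the points form an object of $\Catdiff$. For example, it covers the presheaves on finite spaces. That $\infty$-topos is not injective: if its $\infty$-category of points were presentable, then retracts of finite spaces would be closed under pullbacks, and would include $\Omega S^1$. By Theorem~\ref{thm:spaces}, the theorem also covers every tangent space of every $\infty$-topos.

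\begin{theorem} \label{thm:p}
The geometric tangent structure restricts to $\FInj$, and Ching's equivalence for injective $\infty$-toposes extends to a tangent functor
\[ p: (\FInj,U) \to (\Catdiff,T). \]
\end{theorem}
\begin{proof}
After Proposition~\ref{prop:points}, only the coherence is at issue. We deduce it from Ching's theorem~\cite[3.6]{ching} that $p$ is a tangent functor on injective $\infty$-toposes. Let $\mathbb{I} \subseteq \mathbb{F} \subseteq \Logos$ consist of the injective and the finitarily injective objects, and let $\mathbb{D} = (\Catdiff)^{op}$. The opposite of the monoidal $\infty$-category of Weil-algebras acts on all of these, and we must make $p: \mathbb{F} \to \mathbb{D}$ equivariant.

Any $\cat{X} \in \Logos$ has a semisimplicial resolution $\cat{I}_\bullet \to \cat{X}$ by objects of $\mathbb{I}$. To construct it, inductively choose $\cat{I}_k = \cat{P}(\sm{C}_k)$ with a lex localization onto the $k$-th matching object over $\cat{X}$, using (T1). A morphism out of an object $\cat{I} \in \mathbb{I}$ lifts along any lex localization. So the matching maps of the augmented semisimplicial space
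\begin{equation} \label{eq:hyper}
\Hom_{\Logos}(\cat{I},\cat{I}_\bullet) \to \Hom_{\Logos}(\cat{I},\cat{X})
\end{equation}
are surjective on components. It is thus a hypercover, and hence a colimit diagram~\cite[Sec.~A.5]{sag}. Taking $\cat{I}$ to be the free object of $\Logos$ on each $\Delta^m$ shows that $\cat{X} \simeq \colim \cat{I}_\bullet$ in $\Catinf$. This is also a colimit in $\Logos$, since a functor out of $\cat{X}$ is lex and colimit-preserving if and only if its composite with $\cat{I}_0 \to \cat{X}$ is. For $\cat{X} \in \mathbb{F}$, Proposition~\ref{prop:points} now shows that
\begin{equation} \label{eq:res}
pU^A\cat{X} \simeq \colim pU^A\cat{I}_\bullet \quad \text{and} \quad T^Ap\cat{X} \simeq \colim T^Ap\cat{I}_\bullet \quad \text{in } \mathbb{D}.
\end{equation}

Let $\hat{\mathbb{I}}$ and $\hat{\mathbb{D}}$ be the free cocompletions under small colimits, with the induced actions. Ching's functor extends to an equivariant functor $\hat{p}: \hat{\mathbb{I}} \to \hat{\mathbb{D}}$. The colimit functor $\hat{\mathbb{I}} \to \Logos$ is equivariant, because each $U^A$ preserves colimits in $\Logos$. By (\ref{eq:hyper}), it has a right adjoint $R$, which sends $\cat{X}$ to the formal colimit of $\cat{I}_\bullet$. This right adjoint is lax equivariant~\cite[7.3.2.7]{ha}.

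Let $\mathbb{D}' \subseteq \hat{\mathbb{D}}$ consist of the objects that have a reflection in $\mathbb{D}$ which is preserved by every $T^A$. This subcategory is stable under the action, and the reflection $r: \mathbb{D}' \to \mathbb{D}$ is equivariant~\cite[2.2.1.9]{ha}. By (\ref{eq:res}), $\hat{p}R$ takes $\mathbb{F}$ into $\mathbb{D}'$, and $r\hat{p}R \simeq p$. So $p: \mathbb{F} \to \mathbb{D}$ has a lax equivariant structure that extends Ching's. Its structure maps $T^Ap \to pU^A$ are natural transformations that are equivalences on $\mathbb{I}$. By (\ref{eq:res}), they are equivalences on $\mathbb{F}$.
\end{proof}

One might expect the comparison to hold whenever $\cat{X}$ has enough points and $p\cat{X}$ is differentiable. Our last result shows that it does not. The idea is that tangent vectors can accumulate at a point out of which there are no nontrivial maps of points.

\begin{theorem} \label{thm:counter}
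There is an $\infty$-topos $\cat{X}$ with enough points, for which $p\cat{X}$ is presentable and compactly generated, and a point $x$ such that $T_x(p\cat{X})$ is contractible but $p(U_x\cat{X})$ is not. In particular, $p(U\cat{X})$ and $T(p\cat{X})$ are not equivalent over $p\cat{X}$.
\end{theorem}
\begin{proof}
Give $Z = \{s\} \sqcup \N \sqcup \{\eta\}$ the topology whose open sets are $\emptyset$, $Z$, and $S \cup \{\eta\}$ for cofinite $S \subseteq \N$. This space is sober, and $p\Sh(Z)$ is the poset $Z$ in which $s < n < \eta$ for all $n \in \N$, with distinct elements of $\N$ incomparable. Let $\cat{Z}$ be the product of $\Sh(Z)$ and $\Pw(\spectra)$ in $\Topos$. The second factor classifies spectrum objects, so $p\cat{Z} \simeq Z \times \spectra$. Let $\cat{Q} \subseteq Z \times \spectra$ be the full subcategory with objects
\[ (s,0), \qquad (\eta,0), \qquad (n,E) \text{ for $n \in \N$ and $E$ an $n$-connective spectrum}. \]
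Then $\cat{Q} \simeq \Ind(\sm{Q})$, where $\sm{Q}$ consists of those objects whose spectrum is finite. A finite diagram in $\sm{Q}$ has a colimit: it is the colimit in $Z \times \spectra$, unless that lies over $\eta$, in which case it is $(\eta,0)$. So $\cat{Q}$ is presentable and compactly generated.

Let $\cat{X}$ be the lex localization of $\cat{Z}$ at the maps that are inverted by every point in $\sm{Q}$. By construction $\cat{X}$ has enough points. The full subcategory $p\cat{X} \subseteq p\cat{Z}$ is closed under filtered colimits, so it contains $\cat{Q}$.

To prove that $p\cat{X} = \cat{Q}$, let $H_k \in \cat{Z}$ be the $k$-th homotopy sheaf of the universal spectrum object. Regard the open sets $O = \N \cup \{\eta\}$ and $O_k = \{n \in \N \mid n > k\} \cup \{\eta\}$ as subterminal objects. For each $k \in \mathbb{Z}$, consider the maps
\[ H_k \times O_k \to O_k \qquad \text{and} \qquad H_k \sqcup_{H_k \times O} O \to 1. \]
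A point $(t,E)$ inverts the first if and only if $t \notin O_k$ or $\pi_kE = 0$. It inverts the second if and only if $t \neq s$ or $\pi_kE = 0$. So the points that invert all these maps are exactly those of $\cat{Q}$. These maps are inverted in $\cat{X}$, and hence $p\cat{X} = \cat{Q}$.

Put $x = (\eta,0)$. Every map out of $x$ in $\cat{Q}$ is an equivalence, and $x$ is terminal, so $T_x(p\cat{X})$ is contractible. It remains to find a nonzero tangent vector at $x$.

Let $v: \Pw(\spectra) \to T\spaces$ be the image under (\ref{eq:Gamma}) of the functor $\Sigma^\infty: \finbased \to \spectra$. By Proposition~\ref{prop:points}, $v$ is a nonzero tangent vector at $0$. Let
\[ F: \cat{Z} \to T\Sh(Z) \]
be the morphism in $\Logos$ whose components are the zero section $\Sh(Z) \to T\Sh(Z)$ and the composite of $v$ with $T\spaces \to T\Sh(Z)$. Its stalk at $t \in Z$ is a nonzero tangent vector $F_t: \cat{Z} \to T\spaces$ at the point $(t,0)$.

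For $n \in \N$, the map $\tau_{\geq n}\Sigma^\infty \to \Sigma^\infty$ is an equivalence on $n$-fold suspensions, so it induces an equivalence of excisive approximations. Therefore $F_n$ is the image under $\Gamma$ of the functor $K \mapsto (n,\tau_{\geq n}\Sigma^\infty K)$. That functor takes values in $p\cat{X}$, so $F_n$ factors through $\cat{X}$.

Now let $w$ be a map in $\cat{Z}$ that is inverted in $\cat{X}$, and let $K \in \finbased$. We have shown that the map of sheaves $F(w)(K)$ is an equivalence on the stalk at each $n \in \N$. The inclusion $\N \subseteq O$ induces a bijection on open sets, so those stalks detect effective epimorphisms over $O$. Applying this to iterated diagonals shows that $F(w)(K)$ is $\infty$-connective over $O$. Its stalk at $\eta$ is then an $\infty$-connective map of spaces, hence an equivalence. Thus $F_\eta$ inverts $w$. So $F_\eta$ factors through $\cat{X}$, and gives a nonzero object of $p(U_x\cat{X})$.
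\end{proof}

\end{document}
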